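\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title[Birational geometry of a terminal quartic 3-fold]
{Birational geometry of a terminal quartic 3-fold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Abstract}

Corti and Mella proved that a general quartic 3-fold with a singular point
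$xy+z^3+t^3=0$ has just two models as a Mori fibre space. We give a short proof
of their theorem. Both models come from one sextic double solid, on which a
single intersection inequality excludes curves as maximal centers for the two
models at once. The hardest point centers are the singular point of the quartic
and the points on the curves of degree $1/2$ of the second model. One lemma on
$(-1,-1)$-curves deals with all of these. No classification of divisorial
contractions is used.

\subsection{Singular quartic 3-folds}

We work over $\C$. Fano 3-folds are understood to be terminal, $\Q$-factorial
and of Picard rank $1$. A quartic with a singular point $P$ of analytic type
$xy+z^3+t^3=0$ can be written as
\[
 X=X_4=\{x_0^2x_1x_2+x_0a+b=0\}\subset\P^4,\qquad P=(1,0,0,0,0),
\]
where $a$ is a cubic and $b$ a quartic form in $x_1,\dots,x_4$. We call $X$
\emph{general} if $(a,b)$ lies in a suitable dense Zariski open set. The same
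forms define a complete intersection
\[
 Y=Y_{3,4}=\{x_1y_1+x_2y_2+a=y_1y_2-b=0\}\subset\P(1,1,1,1,2,2),
\]
and the substitution $y_1=x_0x_2$ gives a birational map $X\rat Y$.

\subsection{Main result}

\begin{thm}[{\cite[Theorem~1.1]{CM}}]\label{thm:main}
Suppose that $X$ is general. Then $Y$ is quasismooth, $X$ and $Y$ are
nonisomorphic Fano 3-folds, and:
\begin{enumerate}
\item every Fano 3-fold birational to $X$ is isomorphic to $X$ or to $Y$;
\item $X$ is birational neither to a fibration in rational surfaces over a
curve, nor to a fibration in rational curves over a surface.
\end{enumerate}
Thus $X$ has exactly two models as a Mori fibre space.
\end{thm}

We also recover the factorization of birational maps given in
\cite[Theorem~4.1]{CM}; see Theorem~\ref{thm:main2}. The open set that we use is
described in Lemma~\ref{lem:gen}. Its conditions are somewhat more restrictive
than the explicit ones mentioned in \cite[Remark~1.2]{CM}.

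\subsection{Earlier work}

The proof in \cite{CM} has three long parts. The divisorial contractions to $P$
are classified by Shokurov connectedness and multiplicity estimates on several
models (\S3). Curves of low degree are excluded type by type, first on $X$ and
then on $Y$ (\S\S6--7). The points on the curves of degree $1/2$ of $Y$ are
excluded with a singular test surface and a quadratic inequality (\S7).

Fedorov \cite{Fe} and Kawakita \cite{Kw} extended the first part to other
singularities, and the local inequalities of Krylov, Okada and Paemurru
\cite{KOP} rest on Kawakita's classification. Ahmadinezhad and Kaloghiros
\cite{AK} found further nonrigid quartics. Okada \cite{Ok} studied the other
Fano complete intersections of codimension $2$, referring to \cite{CM} for
$Y_{3,4}$. We do not know of a second proof of Theorem~\ref{thm:main} in the
literature.

\subsection{Methods}

We follow the method of maximal singularities \cite{IM}, and the maps that we
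untwist with are those of \cite{CM}. The simplifications are as follows.

\begin{itemize}
\item The point $P$ has, locally, a small resolution by two $(-1,-1)$-curves.
The curves of degree $1/2$ on $Y$ also become $(-1,-1)$-curves after a blowup.
Lemma~\ref{lem:flop} applies directly in both situations. It is a slight
extension of Corti's inequality for a node \cite[Theorem~3.10]{Co2}, proved by
the familiar restriction to the exceptional quadric (compare \cite{Ch}). The
closest precedent is \cite{Fe}, where one case of the classification is reduced
to Corti's result by contracting a $(-1,-1)$-curve.

\item Curves are excluded on the double solid $w^2=a^2-4x_1x_2b$, whatever their
genus or singularities. We use a general cone over the curve, an idea of
Pukhlikov \cite[Chapter~2]{Pu}. The new point is that three natural sections of
the double cover of the cone have a sum which meets each of them nonpositively.

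\item Untwisting only requires us to know which divisor a map extracts, so we
need no equations for the elliptic involutions. The double solid of a nodal
quartic, and the elliptic fibration defined by a node of a double solid, can be
found in \cite{CP}. Studying a fibrewise reflection through its action on
divisors is classical; see for example \cite{Sh}.
\end{itemize}

The results that we quote are general ones, stated where they are used: the
Noether--Fano and $4n^2$ inequalities, inversion of adjunction on nonsingular
varieties, Grothendieck's factoriality theorem and Artin approximation. We use
no result of \cite{CM}.

\subsection{Organization and contents}

Section~\ref{sec:maps} constructs the birational maps, and Section~\ref{sec:val}
contains the local results. Section~\ref{sec:plan} reduces the main theorem to
one statement on $X$ and one on $Y$. The part common to both is proved in
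Section~\ref{sec:excl}, and the proofs are completed in Sections~\ref{sec:X}
and~\ref{sec:Y}.

\section{Birational maps}\label{sec:maps}

\subsection{The double solid}

Put $f=a^2-4x_1x_2b$ and $\Sigma=\{f=0\}\subset\P^3$.

\begin{lem}\label{lem:gen}
For general $a$ and $b$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item the surfaces $x_1=0$, $x_2=0$, $a=0$, $b=0$ are nonsingular and cross
normally;
\item $\Sigma$ is singular only at the $27$ points where $a$ and two of
$x_1,x_2,b$ vanish, and these are ordinary nodes;
\item every irreducible curve of degree $\le3$ on $\Sigma$ lies in $x_1x_2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Bertini's theorem. The same theorem, for the pencil spanned by $a^2$
and $x_1x_2b$, puts the singular points of $\Sigma$ on $a=x_1x_2b=0$. There
$df=-4\,d(x_1x_2b)$, so (b) follows from (a).

An irreducible curve $C$ of degree $e\le3$ is a line, a conic, a plane cubic or
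a twisted cubic. Each type forms a family of dimension $4e$, and the quartic
forms restrict to a space of dimension $\ge4e$ on $C$. Fix $C$ not contained in
$x_1x_2=0$. If $C\subset\Sigma$, then $a$ vanishes at the points of
$C\cap\{x_1=0\}$, and $b_{|C}$ is determined by $a$. Such pairs $(a,b)$ have
codimension $\ge4e+1$, which proves (c).
\end{proof}

We assume (a)--(c) from now on. Consider
\[
 W=\{w^2=f\}\subset\P(1,1,1,1,3),
\]
with the double cover $\pi\colon W\to\P^3$ and its involution $\sigma$. It has
$27$ nodes, and $-K_W$ is the pullback $H$ of a plane. For $i=1,2$, the preimage
of the plane $x_i=0$ is the sum of the two divisors
\[
 E_i^\pm=\{x_i=0,\ w=\pm a\},
\]
which are exchanged by $\sigma$. We keep the same name for a prime divisor on
all birational models.

A \emph{$(-1,-1)$-curve} is a $\P^1$ in a nonsingular 3-fold with normal bundle
$\cO(-1)^{\oplus2}$. The exceptional curve of a small resolution of a node is of
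this kind, and blowing it up gives the blowup of the node.

\subsection{The two models}

\begin{thm}\label{thm:models}
Choose $E_1\in\{E_1^\pm\}$ and $E_2\in\{E_2^\pm\}$. Put $V=X$ if the signs
agree, and $V=Y$ otherwise. There are birational morphisms
\[
 V\xleftarrow{\ p\ }\widehat V\xrightarrow{\ h\ }W,
\]
compatible with the projections to $\P^3$, where $p$ is the blowup of the
singular points and has exceptional divisors $E_1,E_2$, while $h$ is a small
resolution of some of the nodes and an isomorphism elsewhere. Moreover:
\begin{enumerate}
\item If $V=X$, then $E_1,E_2$ have discrepancy $1$, and $h$ contracts exactly
the proper transforms of the lines through $P$.
\item If $V=Y$, then $Y$ is quasismooth and $\widehat Y$ is nonsingular. The
divisors $E_i\subset\widehat Y$ are disjoint, map isomorphically to planes in
$\P^3$, and have normal bundle $\cO(-2)$.
\item $V$ is a Fano 3-fold, and $A=-K_V=\cO_V(1)$ generates $\Cl V$. We have
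$A^3=4$ on $X$ and $A^3=3$ on $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Composing $h$ with $\sigma$ changes both signs, so one choice for each of $X$
and $Y$ is enough. By Zariski's main theorem, a proper birational morphism to
$W$ is an isomorphism wherever its fibres are finite.

\smallskip\noindent\textsc{The quartic.}
The blowup $\widehat X$ of $P$ is the hypersurface $x_1x_2s^2+ast+bt^2=0$ in a
$\P^1$-bundle over $\P^3$, where $x_0=s/t$. The formula
\[
 w=a+2x_1x_2s/t=-a-2bt/s
\]
defines a birational morphism $h$ to $W$. The exceptional divisor $t=x_1x_2=0$
is $E_1^-+E_2^-$, and it has discrepancy $1$ because $P$ is a double point. The
infinite fibres of $h$ lie over the $24$ nodes $x_1x_2=a=b=0$ and correspond to
the lines through $P$. By (a), $\widehat X$ is nonsingular along them. The other
three nodes lie on $E_1^-\cap E_2^-$, so $P$ is the only singular point of $X$.

\smallskip\noindent\textsc{The complete intersection.}
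Put
\[
 w=a+2x_1y_1=-a-2x_2y_2 .
\]
This identifies $Y$ and $W$ over $x_1x_2\ne0$. The projection to $\P^3$ is
undefined only at the coordinate points $Q_1,Q_2$ of $y_1,y_2$. At $Q_1$, set
$y_1=1$ and solve the equations for $x_1$ and $y_2$. We find a point of type
$\frac12(1,1,1)$ with orbifold coordinates $x_2,x_3,x_4$, in which $x_1$ has
order $\ge3$ and $w+a=-2x_2b$ has order $\ge5$. The blowup of $Q_1$ therefore
resolves the map to $W$, and sends the exceptional plane isomorphically to
$E_1^-$. In the same way $Q_2$ gives $E_2^+$.

A fibre of the projection is cut out in the $(y_1,y_2)$-plane by a linear
equation and the conic $y_1y_2=b$. It is infinite exactly when $x_1=x_2=a=0$ or
$x_i=a=b=0$, that is, over the $27$ nodes. Along these curves the two equations
have independent differentials, by (a). Hence $h$ is a small resolution of all
the nodes, and (2) follows.

\smallskip\noindent\textsc{Class groups.}
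A complete intersection local ring which is regular in codimension $\le3$ is
factorial \cite[XI, 3.14]{Gr}. Applied to the affine cone over $Y$, this gives
$\Cl Y=\Z\cdot\cO(1)$. Setting $x_2=1$, $y_1=x_0$ and eliminating $y_2$, we see
that $X\setminus\{x_2=0\}\cong Y\setminus\{x_2=0\}$, so this open set has trivial
class group. The hyperplane section $x_2=x_0a+b=0$ of $X$ is reduced and
irreducible, so $\Cl X=\Z\cdot\cO(1)$. The points $P,Q_1,Q_2$ are terminal, and
the rest of (3) follows by adjunction.
\end{proof}

\begin{dfn}
A birational map $V\rat V'$ \emph{extracts} $G$ if $G$ is the one and only prime
divisor of $V'$ which is exceptional over $V$.
\end{dfn}

The prime divisors of $V$ in Theorem~\ref{thm:models} are those of $W$ other
than $E_1$ and $E_2$. This gives the following.

\begin{cor}\label{cor:switch}
Changing the sign of $E_i$ defines a birational map $X\rat Y$ or $Y\rat X$ which
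extracts $E_i$. \qed
\end{cor}

\subsection{Maps centered on lines}

For a line $L\subset X$ through $P$, let $F_L$ be the divisor obtained by
blowing up its generic point.

\begin{thm}\label{thm:line}
There is a birational map from $X$ to $X$ or $Y$ which extracts $F_L$. It is a
fibrewise reflection $\tau_L\colon X\rat X$ for the projection from $L$,
possibly followed by a map of Corollary~\ref{cor:switch}.
\end{thm}

\begin{proof}
We may assume that $L$ lies over the node $z=(0,1,0,0)$ of $\Sigma$, where
$x_1=a=b=0$. Let $W'\to W$ be the blowup of this node. Its exceptional divisor
is $F=F_L$. The variety $W'$ is a double cover of the blowup of $\P^3$ at $z$,
so projection from $z$ is a morphism $g\colon W'\to\P^2$, and
$-K_{W'}=H-F=g^*\cO(1)$. The generic fibre of $g$ is the nonsingular curve of
genus $1$
\[
 w^2=f_0+f_1x_2+\dots+f_4x_2^4,\qquad f_k\in\C[x_1,x_3,x_4].
\]
On it, $F$ is the divisor of poles of $x_2$, and $E_2$ is a rational point at
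which $x_2$ has a simple zero. Let $\tau\colon W'\rat W'$ be multiplication by
$-1$ with origin $E_2$, and $\tau_L$ the induced selfmap of $X$.

First, $\tau$ is an isomorphism in codimension $1$. Indeed, resolve it by
morphisms $\alpha,\beta\colon U\to W'$. Since $g\alpha=g\beta$, the effective
divisors $K_U-\alpha^*K_{W'}$ and $K_U-\beta^*K_{W'}$ are linearly equivalent.
Exceptional divisors do not move, so they are equal. As $W'$ is terminal,
$\alpha$ and $\beta$ have the same exceptional divisors. Now $\tau E_2=E_2$ by
construction, and $\tau E_1\in\{E_1^\pm\}$ because these are the components of
$g^{-1}\{x_1=0\}$.

Next, $\tau F\ne F$. Otherwise $\tau^*x_2$ is a linear combination of $1$ and
$x_2$ on the generic fibre, by Riemann--Roch. Since $\tau$ fixes the origin with
derivative $-1$, we get $\tau^*x_2=-x_2$. The branch points of $x_2$ are then
symmetric about $0$, so $f_1=0$. But $f_1$ restricts to $-4x_1b\ne0$ on the
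curve $x_2=a=0$.

Let $V'$ be the model given by the pair $\tau E_1,E_2$, and consider
\[
 X\rat W'\overset{\tau}{\rat}W'\rat V'.
\]
The prime divisors of $V'$ correspond to those of the first copy of $W'$ other
than $E_1$, $E_2$ and $\tau F$. Exactly one of them, namely $F$, is exceptional
over $X$.
\end{proof}

\section{Divisorial valuations}\label{sec:val}

We write $\delta_G(U,D)$ for the discrepancy of an exceptional prime divisor $G$
over a pair $(U,D)$. For $U$ nonsingular and $D$ an effective $\Q$-divisor, we
use two standard facts.
\begin{itemize}
\item If $\delta_G(U,D)<0$, then $D$ has multiplicity $>1$ at every point of the
center of $G$.
\item (Inversion of adjunction, \cite[Theorem~5.50]{KM}.) If $S$ is a
nonsingular prime divisor, not a component of $D$, and $(S,D_{|S})$ is log
canonical, then $(U,S+D)$ is log canonical near $S$.
\end{itemize}

\begin{lem}\label{lem:flop}
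Let $C\subset U$ be a $(-1,-1)$-curve, $D$ an effective $\Q$-divisor and
$m=\mult_CD$. If $m\le1$ and $m+D\cdot C\le1$, then $\delta_G(U,D)\ge0$ for
every $G$ with center contained in $C$.
\end{lem}

\begin{proof}
Let $U'\to U$ be the blowup of $C$, with exceptional divisor
$F\cong\P^1\times\P^1$, and let $D'$ be the proper transform of $D$. Then
$D'_{|F}$ has bidegree $(m,m+D\cdot C)$. For any fibre $\ell$ of $F\to C$, write
$D'_{|F}=c\ell+B$ with $\ell$ not a component of $B$. We have $c\le1$ and
$B\cdot\ell\le1$. By inversion of adjunction $(F,\ell+B)$, and so also
$(F,D'_{|F})$, is log canonical near $\ell$. By inversion of adjunction again,
$(U',F+D')$ is log canonical near $F$. Since $\mult_GF\ge1$,
\[
 \delta_G(U,D)=\delta_G(U',F+D')+(2-m)\mult_GF\ge-1+1=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:P}
Let $D$ be an effective $\Q$-divisor on $X$ with $\delta_{E_i}(X,D)\ge0$ for
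$i=1,2$. Then $\delta_G(X,D)\ge0$ for every $G$ with center $P$.
\end{thm}

\begin{proof}
Discrepancies can be computed on an \'etale neighborhood of $P$, and points of
varieties with isomorphic complete local rings have a common \'etale
neighborhood \cite[Corollary~2.6]{Ar}. So we may use the equation
$xy=l_1l_2l_3$, where the $l_j$ are pairwise independent linear forms in $z,t$.

Let $U$ be the blowup of the product of the ideals $(x,l_1)$ and $(y,l_3)$.
Blowing up the first ideal replaces $P$ by a $\P^1$ and leaves a single node
$x'y=l_2l_3$, where $x=x'l_1$. The second ideal is invertible away from this
node, and its blowup is a small resolution of the node. Hence $U$ is a small
resolution of $P$ with two exceptional curves $C_1,C_2$, of which the second is
a $(-1,-1)$-curve. Reversing the order of the blowups shows that the first is
one too.

A divisor of discrepancy $1$ over a nonsingular 3-fold is obtained by blowing up
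the generic point of a curve. So, after renumbering, $E_i$ is obtained by
blowing up $C_i$. The pullback $D_U$ of $D$ thus satisfies
\[
 \mult_{C_i}D_U=1-\delta_{E_i}(X,D)\le1,\qquad D_U\cdot C_i=0.
\]
The center of $G$ on $U$ lies in $C_1$ or in $C_2$, and Lemma~\ref{lem:flop}
applies.
\end{proof}

\section{Plan of proof of the main theorem}\label{sec:plan}

We prove the following more precise statement.

\begin{thm}\label{thm:main2}
Let $V$ be $X$ or $Y$, and let $\varphi\colon V\rat Z$ be a birational map to a
Mori fibre space $Z\to T$. Then $\varphi$ is a composite of maps of
Corollary~\ref{cor:switch} and involutions $\tau_L$, followed by an isomorphism.
In particular $Z\cong X$ or $Z\cong Y$, and $T$ is a point.
\end{thm}

This implies Theorem~\ref{thm:main}. Indeed, $X\not\cong Y$ because their
degrees differ. Given a fibration as in \ref{thm:main}(2), resolve its
singularities and run a minimal model program over the base. The result is a
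Mori fibre space with $\dim T>0$, so it is not birational to $X$.

Fix a very ample complete linear system $|-kK_Z+A_T|$ on $Z$, where $k>0$ and
$A_T$ is the pullback of a very ample divisor on $T$. Its transform on $V$ is a
mobile system $\cH\subset|nA|$. The positive integer $n$ is the \emph{degree} of
$\varphi$. We abbreviate $\delta_G=\delta_G(V,\frac1n\cH)$. By a \emph{maximal
center} we mean the center on $V$ of any $G$ with $\delta_G<0$; we do not ask
that $G$ come from an extremal contraction. The Noether--Fano inequality
\cite[Theorem~4.2]{Co1} states that $\varphi$ is an isomorphism if there is no
maximal center.

\begin{lem}\label{lem:untwist}
Let $V'$ be $X$ or $Y$. If $\chi\colon V\rat V'$ extracts $G$ and $\delta_G<0$,
then the degree $n'$ of $\varphi\circ\chi^{-1}$ is less than $n$.
\end{lem}

\begin{proof}
On a common resolution $U$ we have $K_U+\frac1n\cH_U\sim_\Q\sum\delta_EE$, where
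$E$ runs over the divisors exceptional over $V$. Pushing forward to $V'$ gives
$(n'/n-1)(-K_{V'})\sim_\Q\delta_GG$.
\end{proof}

The next two statements hold for any mobile system $\cH\subset|nA|$. We write
$\delta_i=\delta_{E_i}$.

\begin{thm}\label{thm:X}
Let $V=X$. If $\delta_1,\delta_2\ge0$, and $\delta_{F_L}\ge0$ for all lines $L$
through $P$, then there is no maximal center.
\end{thm}

\begin{thm}\label{thm:Y}
Let $V=Y$. If $\delta_1,\delta_2\ge0$, then there is no maximal center.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main2}, assuming \ref{thm:X} and
\ref{thm:Y}]
If $\varphi$ is not an isomorphism, one of the $E_i$ or $F_L$ has negative
discrepancy. Corollary~\ref{cor:switch} or Theorem~\ref{thm:line} gives a map to
$X$ or $Y$ which extracts it. This map lowers the degree by
Lemma~\ref{lem:untwist}, and we conclude by induction on $n$.
\end{proof}

\section{Excluding}\label{sec:excl}

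In this section $V$ is either model. Let $D$ be $1/n$ times a general member of
$\cH$, and $\widehat D$ its proper transform on $\widehat V$. From
$K_{\widehat V}=-H$ and $K_V+D\sim_\Q0$ we get
\begin{equation}\label{eq:class}
 \widehat D\sim_\Q H+\delta_1E_1+\delta_2E_2 .
\end{equation}
All nodes of $W$ lie on $E_1\cup E_2$. Hence $W\setminus(E_1\cup E_2)$ is
identified with an open subset $V^\circ$ of the nonsingular locus of $V$. Its
complement in $\widehat V$ consists of $E_1$, $E_2$ and the curves contracted by
$h$.

\subsection{Points}

\begin{lem}\label{lem:points}
No nonsingular point of $X$, and no point of $Y^\circ$, is a maximal center.
\end{lem}

\begin{proof}
The $4n^2$ inequality (\cite[Theorem~2.1]{Pu}, \cite[Corollary~3.4]{Co2}) says
that if a nonsingular point $x$ is a maximal center, then
$\mult_x(M_1\cdot M_2)>4n^2$ for general $M_1,M_2\in\cH$. For the points in
question, the members of $|A|$ through $x$ have a finite base locus.
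Intersecting with a general one gives $\mult_x(M_1\cdot M_2)\le n^2A^3\le4n^2$.
\end{proof}

\subsection{Curves}

\begin{thm}\label{thm:cone}
Let $B\sim_\Q H$ be a $\Q$-divisor on $W$ which is effective outside
$E_1\cup E_2$. If $\Gamma\subset W$ is an irreducible curve with
$\Gamma\not\subset E_1\cup E_2$ and $\pi(\Gamma)\not\subset\Sigma$, then
$\mult_\Gamma B\le1$.
\end{thm}

\begin{proof}
\textsc{Step 1: three sections.}
Let $d=H\cdot\Gamma$, let $C$ be the normalization of $\Gamma$, and write
$t\mapsto x(t)$ for the map $C\to\P^3$. Choose a general point
$c=(c_1,\dots,c_4)$ of $\P^3$. Let $R\to C$ be the $\P^1$-bundle whose fibre
over $t$ is the line joining $x(t)$ to $c$, and write the points of this line as
$x(t)+rc$. The three sections
\[
 R_0=\{r=0\},\qquad R_i=\{x_i(t)+rc_i=0\}\quad(i=1,2)
\]
are linearly equivalent to the pullback of a plane under $R\to\P^3$, and have
degree $d$.

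Consider the double cover $S=R\times_{\P^3}W$ of $R$, with its map
$\psi\colon S\to W$. No fibre of $R$ lies in $\Sigma$. A general fibre meets
$\Sigma$ in six distinct points, none of them on $R_0$ or on the curves
$x_i=a=0$. So the branch curve is reduced and contains no $R_i$. In particular
$S$ is a normal projective surface. We use Mumford's rational intersection
numbers on it.

The preimage of each $R_i$ splits into two distinct sections
$\Delta_i+\sigma\Delta_i\sim H$. We label them so that $\sigma\Delta_0$ is the
section given by $C\to\Gamma\subset W$, and $\Delta_i=\psi^{-1}(E_i)$ for
$i=1,2$. Put
\[
 \Theta=\Delta_0+\Delta_1+\Delta_2 .
\]
If $R_i=R_j$ with $i\ne j$, then both equal $R_0$ because $c$ is general, and
then $\Delta_i=\Delta_j=\Delta_0$ because $\Gamma\not\subset E_1\cup E_2$. Thus
$\Theta$ and $\sigma\Theta$ never have a common component.

\smallskip\noindent\textsc{Step 2: the inequality.}
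We claim that
\begin{equation}\label{eq:theta}
 \Theta\cdot\Delta_i\le0\qquad(i=0,1,2).
\end{equation}
Since $\Theta+\sigma\Theta\sim3H$, this says that
$\sigma\Theta\cdot\Delta_i\ge3d$. Now $w$ has $3d$ zeros on $\Delta_i$, counted
with multiplicity. It is therefore enough to show that
$(\sigma\Theta\cdot\Delta_i)_o\ge k$ at each zero $o$ of order $k$. Let
$z\in\Sigma$ be the image of $o$, and let $t$ be a local parameter at the image
of $o$ in $C$.

Suppose that $\Sigma$ is nonsingular at $z$. Its tangent plane there does not
contain $c$: for $i=0$ the point $z$ belongs to the finite set
$\pi(\Gamma)\cap\Sigma$, and for $i>0$ the tangent plane is $x_i=0$. Hence $t,w$
are local coordinates on $S$ at $o$. The curves $\Delta_i$ and $\sigma\Delta_i$
are graphs $w=\pm w(t)$, and they meet with multiplicity $k$, as required.

Suppose that $z$ is a node. As $c$ is general, the line through $c$ and $z$
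meets $\pi(\Gamma)$ at most in $z$, so $o$ lies over $R_0$. It also lies over
$R_1$ or $R_2$, because $x_1x_2$ vanishes at every node. So $o$, which is fixed
by $\sigma$, lies on $\sigma\Delta_j$ for some $j\ne i$. We show that
\begin{equation}\label{eq:local}
 (\sigma\Delta_i\cdot\Delta_i)_o=k-\mu/2,\qquad
 (\sigma\Delta_j\cdot\Delta_i)_o\ge\mu/2,
\end{equation}
where $\mu$ is the multiplicity of the parametrized branch $x(t)$ at $z$.

In affine coordinates with origin $z$ and with $c$ at infinity, the map
$R\to\P^3$ is $(t,r)\mapsto t^\mu\gamma(t)+rc$, with $\gamma(0)\ne0$. Give $t,r$
the weights $1,\mu$. The leading term of $f$ is $q(t^\mu\gamma(0)+rc)$, where
$q$ is the quadratic form of the node. Since $c$ is general, $q(c)\ne0$ and $q$
is nondegenerate on the span of $\gamma(0)$ and $c$. By the Morse lemma with
parameter $t$, after reparametrizing $t$ we can write $f=\rho^2-t^{2\mu}$ in
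analytic coordinates $t,\rho$. So near $o$ the surface $S$ is
\[
 uv=t^{2\mu},\qquad u=\rho-w,\quad v=\rho+w .
\]
Along each of our sections through $o$, the function $r$ has order $\ge\mu$ in
$t$. The same then holds for $w$ and $\rho$, so $u$ and $v$ have order exactly
$\mu$. A section on which $u=u_1(t)$ has order $\mu$ equals
$\dv(u-u_1(t))-\frac12\dv(u)$ near $o$. Two distinct sections of this kind
therefore have local intersection number
\[
 \ord_t(u_1-u_2)-\mu/2\ \ge\ \mu/2 .
\]
For $\Delta_i$ and $\sigma\Delta_i$ we have $u_1-u_2=\pm2w$. This proves
\eqref{eq:local}, and with it \eqref{eq:theta}.

\smallskip\noindent\textsc{Step 3: conclusion.}
Suppose that $\mult_\Gamma B>1$. As $c$ is general, $\psi(S)$ is not contained
in the support of $B$. The divisor $\psi^*B$ is effective outside
$\Delta_1\cup\Delta_2$, and $\sigma\Delta_0$ occurs in it with coefficient $>1$.
Write
\[
 0\sim_\Q\psi^*B-\Delta_0-\sigma\Delta_0=N-N',
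\]
with $N,N'$ effective and without common components. Then $\sigma\Delta_0$ is a
component of $N$, and $N'$ is supported on $\Theta$. Also $N$ is nef, because
$N\sim_\Q N'$.

By \eqref{eq:theta}, $N\cdot\Theta=N'\cdot\Theta\le0$, so $N\cdot\Delta_i=0$ for
all $i$. Hence $N^2=N\cdot N'=0$, which forces $N\cdot\sigma\Delta_0=0$. It
follows that $N\cdot H=N\cdot(\Delta_0+\sigma\Delta_0)=0$. This is impossible,
since $H$ is nef and has degree $d>0$ on the component $\sigma\Delta_0$ of $N$.
\end{proof}

\begin{cor}\label{cor:curves}
No curve which meets $V^\circ$ is a maximal center.
\end{cor}

\begin{proof}
Such a center $\Gamma$ has $\mult_\Gamma\cH>n$. For general $M_1,M_2\in\cH$ we
get
\[
 4n^2\ge A\cdot M_1\cdot M_2>n^2A\cdot\Gamma .
\]
The projection to $\P^3$ is given by sections of $A$, so it maps $\Gamma$ to a
curve of degree $\le3$. Now regard $\Gamma$ as a curve on $W$, not contained in
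$E_1\cup E_2$. If $\pi(\Gamma)\subset\Sigma$, then Lemma~\ref{lem:gen}(c) gives
$\Gamma\subset\{x_i=w=0\}\subset E_i$ for some $i$, which is not the case. By
\eqref{eq:class}, Theorem~\ref{thm:cone} applies to
$B=h_*\widehat D-\delta_1E_1-\delta_2E_2$. It gives $\mult_\Gamma\cH\le n$, a
contradiction.
\end{proof}

\section{Centers on $X_4$}\label{sec:X}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
A maximal center is not $P$ by Theorem~\ref{thm:P}, and it is not another point
by Lemma~\ref{lem:points}. By Corollary~\ref{cor:curves} it is a curve in
$X\setminus X^\circ$, that is, a line $L$ through $P$. Then $\mult_L\cH>n$, so
$\delta_{F_L}=1-\frac1n\mult_L\cH<0$, contrary to the hypothesis.
\end{proof}

\section{Centers on $Y_{3,4}$}\label{sec:Y}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
Suppose that $\delta_G<0$. Since $\delta_1,\delta_2\ge0$, the divisor $G$ is
exceptional over $\widehat Y$ and $\delta_G(\widehat Y,\widehat D)<0$. By
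\eqref{eq:class} and Theorem~\ref{thm:models}(2), the restriction of
$\widehat D$ to the plane $E_i$ has degree $1-2\delta_i$. Therefore
\begin{equation}\label{eq:mult}
 \mult_x\widehat D\le1-2\delta_i\le1\qquad\text{for all }x\in E_i ,
\end{equation}
and the center of $G$ on $\widehat Y$ does not meet $E_1\cup E_2$. By
Lemma~\ref{lem:points} and Corollary~\ref{cor:curves} it does not meet $Y^\circ$
either. So it lies on one of the $(-1,-1)$-curves $C$ contracted by $h$.

The curve $C$ meets $E_1\cup E_2$, because the node $h(C)$ lies on the image of
this divisor. Also $E_i\cdot C\le1$, because $E_i$ embeds in $\P^3$ while $C$
maps to a point. Let $\delta$ be the largest $\delta_i$ for which $E_i$ meets
$C$. By \eqref{eq:mult} and \eqref{eq:class},
\[
 \mult_C\widehat D\le1-2\delta,\qquad\widehat D\cdot C\le2\delta .
\]
Lemma~\ref{lem:flop} now gives $\delta_G(\widehat Y,\widehat D)\ge0$, a
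contradiction.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main2} and~\ref{thm:main}.

\begin{thebibliography}{KOP}

\bibitem[AK]{AK} H. Ahmadinezhad and A.-S. Kaloghiros, \emph{Non-rigid quartic
3-folds}, Compos. Math. \textbf{152} (2016), 955--983.

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over
complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[Ch]{Ch} I. Cheltsov, \emph{Birationally rigid Fano varieties}, Russian
Math. Surveys \textbf{60} (2005), 875--965.

\bibitem[CP]{CP} I. Cheltsov and J. Park, \emph{Sextic double solids},
arXiv:math/0404452.

\bibitem[Co1]{Co1} A. Corti, \emph{Factoring birational maps of threefolds after
Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem[Co2]{Co2} A. Corti, \emph{Singularities of linear systems and 3-fold
birational geometry}, in Explicit birational geometry of 3-folds, LMS Lecture
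Note Ser. \textbf{281} (2000), 259--312.

\bibitem[CM]{CM} A. Corti and M. Mella, \emph{Birational geometry of terminal
quartic 3-folds.~I}, Amer. J. Math. \textbf{126} (2004), 739--761. Numbering as
in arXiv:math/0102096.

\bibitem[Fe]{Fe} I. Yu. Fedorov, \emph{Divisorial contractions to some
Gorenstein singularities}, arXiv:math/0112011.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux} (SGA~2),
North-Holland, 1968.

\bibitem[IM]{IM} V. A. Iskovskikh and Yu. I. Manin, \emph{Three-dimensional
quartics and counterexamples to the L\"uroth problem}, Mat. Sb. \textbf{86}
(1971), 140--166.

\bibitem[Kw]{Kw} M. Kawakita, \emph{General elephants of three-fold divisorial
contractions}, J. Amer. Math. Soc. \textbf{16} (2003), 331--362.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic
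varieties}, Cambridge University Press, 1998.

\bibitem[KOP]{KOP} I. Krylov, T. Okada and E. Paemurru, \emph{Local inequalities
for $cA_k$ singularities}, arXiv:2508.21676.

\bibitem[Ok]{Ok} T. Okada, \emph{Birational Mori fiber structures of $\Q$-Fano
3-fold weighted complete intersections}, arXiv:1310.5315.

\bibitem[Pu]{Pu} A. V. Pukhlikov, \emph{Birationally rigid varieties}, Math.
Surveys Monogr. \textbf{190}, Amer. Math. Soc., 2013.

\bibitem[Sh]{Sh} C. Shramov, \emph{Birational automorphisms of nodal quartic
threefolds}, arXiv:0803.4348.

\end{thebibliography}

\end{document}
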